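\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\da{\downarrow}
\def\M{\mathbb{M}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}

\title{A direct construction of the field in a Zariski-like structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kangas's theorem that a non locally modular Zariski-like structure interprets an algebraically closed field or a non-classical group. One application of the dimension theorem to a finite configuration produces the affine group directly. No auxiliary group, indiscernible array or group configuration theorem is needed.
\end{abstract}

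\maketitle

\noindent Mathematics subject classification: 03C45, 03C48, 03C98\\
Key words: Zariski geometries, quasiminimal classes, specializations

\tableofcontents

\section{Introduction}

Hrushovski and Zilber \cite{HZ} proved that a Zariski geometry which is not locally modular interprets an algebraically closed field. Hyttinen and Kangas \cite{HK} carried the axioms over to the quasiminimal pregeometry structures of \cite{BHHKK}, where compactness is not available, and called the resulting structures \emph{Zariski-like}. Kangas \cite{Ka} then showed that a non locally modular Zariski-like structure interprets either an algebraically closed field or a non-classical group in the sense of \cite{HLS}. We give a simpler proof of her result, which appears below as Theorem \ref{main}.

The proofs in \cite{HZ} and \cite{Ka} have two rounds. The first finds a one-dimensional group. The second uses its group law to build an indiscernible array, from which a two-dimensional group is extracted. Each round ends with a group configuration theorem. In \cite{Ka} one must also code the imaginary group elements by real tuples, and replace compactness by the Erd\H{o}s--Rado theorem and an infinitary dimension axiom.

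Our starting point is that the first group is unnecessary. In the plane over a field, take points $Q_j=(q,c_j)$ on a vertical line, and two further points $R=(r_1,r_2)$ and $S=(s_1,s_2)$. The slopes $x_j$ of the lines $RQ_j$ and $y_j$ of the lines $SQ_j$ satisfy
\[
y_j=\frac{q-r_1}{q-s_1}\,x_j+\frac{r_2-s_2}{q-s_1},
\]
so they differ by an affine map that does not depend on $j$. The same picture can be drawn with a two-dimensional family of plane curves in place of the lines. We let all the points specialize to a single point $P$, and write $x\sim y$ if the two tuples of curves can specialize to the tuples $x$ and $y$ of curves through $P$. It turns out that $\sim$ is an equivalence relation, that its classes have dimension two, and that it is determined by its restriction to triples. The group can be read off from these properties.

Several ingredients come from earlier work. Making points collide by applying the dimension theorem to a degenerate specialization is the method of \cite[Section 6]{HZ}, and our proof of transitivity is related to the amalgamation in Lemma 6.9 there. Building groups from germs goes back to Weil and Hrushovski. Fields are obtained from group actions like ours in \cite{Hr} and, outside first-order logic, in \cite{Hy, HLS}. The new points are the configuration above and the direct passage from it to a group action. Apart from the axioms, we quote only the basic properties of quasiminimal classes in Fact \ref{basic} and a textbook criterion for modularity.

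Section 2 fixes the setting. In Section 3 we axiomatize the relation $\sim$ and construct a group from it, and in Section 4 we obtain the field from the group. The Zariski-like axioms enter only in Section 5, where we construct $\sim$ and prove the main theorem.

\section{The setting}

As in \cite{Ka}, $\M$ is a quasiminimal pregeometry structure that is a monster model for its class; in particular $|\M|>\aleph_1$. Its pregeometry $\cl$ is the bounded closure, and $\dim$ and $\da$ refer to this pregeometry. Tuples are finite. We write $u\equiv_A v$, and say that $u$ and $v$ are \emph{conjugate} or have the same \emph{Galois type} over $A$, if some element of $\Aut(\M/A)$ sends $u$ to $v$. A Galois type over a finite set $B$ is \emph{stationary} if, for each finite $C$, all its realizations that are independent from $C$ over $B$ are conjugate over $BC$.

\begin{fact}[{\cite{BHHKK}, \cite[Section 2]{HK}}]\label{basic}
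Let $A\subset\M$ be finite.
\begin{enumerate}[(i)]
\item Automorphisms preserve $\cl$, the set $\cl(A)$ is countable, and all elements outside $\cl(A)$ are conjugate over $A$.
\item For each tuple $u$ there is a finite $B\supseteq A$ such that $u\da_A B$ and the Galois type of $u$ over $B$ is stationary.
\end{enumerate}
\end{fact}

Part (ii) is a form of the stationarity of Lascar types: one adds to $A$ an independent realization of the Lascar type of $u$ over $A$.

By \emph{definable} we always mean Galois definable over a finite set, that is, invariant under $\Aut(\M/C)$ for some finite $C$. An \emph{interpretable} set is a quotient of a definable subset of some $\M^n$ by a definable equivalence relation. A group or field is interpretable if its universe is interpretable and its operations are definable.

\begin{definition}[\cite{HLS}]
An infinite structure $Y$ \emph{carries an $\omega$-homogeneous pregeometry} if it has a pregeometry $\cl_Y$ of dimension $|Y|$ such that, for each finite $A\subset Y$, the automorphisms of $(Y,\cl_Y)$ fixing $A$ pointwise act transitively on $Y\setminus\cl_Y(A)$. A non-Abelian group with this property is \emph{non-classical}.
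\end{definition}

We call an interpretable set $Y$ \emph{quasiminimal} if $|Y|=|\M|$ and $\Aut(\M/C)$ has a cocountable orbit on $Y$ for every finite $C$ over which $Y$ is defined. It suffices to check this for the sets $C$ containing a given finite set. The property is therefore preserved by definable bijections, and by adding or removing a countable definable set.

\begin{lemma}\label{qm}
Let $Y$ be quasiminimal.
\begin{enumerate}[(i)]
\item Each definable subset of $Y$ is countable or cocountable. If $Y$ is an interpretable group, its proper definable subgroups are countable.
\item If $Y$ is an interpretable group or field, it carries an $\omega$-homogeneous pregeometry.
\item If $Y$ is an interpretable field, it is algebraically closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first statement is clear. For the second, a proper subgroup has a coset in its complement.

(ii) Let the structure be defined over $C$. For finite $A\subset Y$, the pointwise stabilizer $\Gamma_A$ of $A$ in $\Aut(\M/C)$ has a cocountable orbit on $Y$. Let $\cl_Y(A)$ be its complement, which is the union of the countable orbits, and extend $\cl_Y$ by finite character. If $A'\subseteq\cl_Y(A)$ is finite, then $\Gamma_{AA'}$ has countable index in $\Gamma_A$, so $\cl_Y(AA')=\cl_Y(A)$. Thus $\cl_Y$ is a closure operator.

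The pairs $(y,z)$ with $y\notin\cl_Y(A)$ and $z\notin\cl_Y(Ay)$ form one $\Gamma_A$-orbit. If exchange failed over $A$, all of them would satisfy $y\in\cl_Y(Az)$. Take $\aleph_1$ elements $y\notin\cl_Y(A)$ and one $z$ outside all the sets $\cl_Y(Ay)$. Then $\cl_Y(Az)$ would be uncountable, which it is not. The conditions on dimension and homogeneity are clear.

(iii) This follows from (ii) by \cite[Theorem 1.13]{HLS}. We recall a known short argument (compare \cite[Theorem 1]{KTW}). The field $Y$ is perfect, by (i) applied to the image of Frobenius. Suppose $\alpha$ has degree $n\ge2$ over $Y$. Let $\alpha_1,\dots,\alpha_n$ be the roots of its minimal polynomial, and $A$ the set of coefficients. Take $t_0,\dots,t_{n-1}\in Y$ independent over $A$, and put
\[
f=\prod_i(Z-t_i),\qquad g=\prod_j\Bigl(Z-\sum_i t_i\alpha_j^i\Bigr)\in Y[Z].
\]
For either polynomial, the $t_i$ are algebraic over $A$ and its $n$ non-leading coefficients; for $g$, invert a Vandermonde matrix. So both tuples of coefficients are independent, and an automorphism of $Y$ sends $f$ to $g$. Hence $g$ splits in $Y$ and $\sum_i t_i\alpha^i\in Y$, which is impossible since $t_1\neq0$.
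\end{proof}

\section{The group of a ratio system}

Let $X$ be the set of realizations of a stationary Galois type of dimension $1$ over a finite set $B$. Then $X$ is quasiminimal. A tuple from $X$ is \emph{generic} over $C$ if its entries lie outside $\cl(BC)$ and are independent over $BC$. For finite $C$, all such tuples of a given length are conjugate over $BC$. We write $X^{(n)}$ for the set of $n$-tuples generic over $B$.

\begin{definition}
A \emph{ratio system} on $X$ consists of an equivalence relation $\sim$ on $X^{(n)}$ for each $n\ge2$, definable over $B$, such that the following hold.
\begin{enumerate}[(R1)]
\item The relation $x\sim y$ is preserved by permuting or deleting the same coordinates on both sides, as long as two remain.
\item If $x\sim y$, then $\dim(y/Bx)\le2$.
\item If $(x,v_1,v_2)\in X^{(n+2)}$, there is $y\sim x$ with $y_1=v_1$ and $y_2=v_2$.
\item If $n\ge 3$, $x,y\in X^{(n)}$ and $x_1x_2x_j\sim y_1y_2y_j$ for $3\le j\le n$, then $x\sim y$.
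\end{enumerate}
\end{definition}

The example to keep in mind is the relation ``$y_j=\alpha x_j+\beta$ for some $\alpha,\beta$ and all $j$'' in an algebraically closed field.

\begin{theorem}\label{group}
If there is a ratio system, then there is an interpretable group $G$ acting definably and transitively on a quasiminimal set $Y$, such that the stabilizer of a point acts regularly on a cocountable subset of $Y$.
\end{theorem}

The proof takes up the rest of this section, in which we work over $B$ and omit it from the notation. For $z,z'\in X$, write $z\approx z'$ if $uz\sim uz'$ for some $u\in X^{(2)}$.

\begin{lemma}\label{tangent}
If $z\approx z'$, then $\cl(z)=\cl(z')$, and $vz\sim vz'$ for every pair $v$ generic over $z$.
\end{lemma}

\begin{proof}
We first show that $uz\sim uz'$ implies $z'\in\cl(uz)$. Otherwise $uzz'\in X^{(4)}$. By conjugation and (R1), we can then replace any entry of any triple by an element generic over the triple without changing its class. Doing so three times gives equivalent triples $x,y$ with $\dim(y/x)=3$, against (R2).

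Now let $uz\sim uz'$, and let $v$ be a pair generic over $uzz'$. By (R4), $uzv\sim uz'v$, so $vz\sim vz'$. Thus $z'\in\cl(vz)$, and the choice of $v$ gives $z'\in\cl(z)$. Hence $\cl(z)=\cl(z')$, and every pair generic over $z$ is conjugate to $v$ over $zz'$.
\end{proof}

So $\approx$ is an equivalence relation with countable classes. The set $D=X/{\approx}$ is quasiminimal, and closure and genericity make sense on it. The relation $\sim$ also descends to $D$: on pairs it has a single class by (R3), and for longer tuples we use Lemma \ref{tangent}, (R1) and (R4). On $D$ we have (R1)--(R4) and in addition
\begin{enumerate}
\item[(R5)] if $u\in D^{(2)}$ and $uz\sim uz'$, then $z=z'$.
\end{enumerate}

A \emph{germ} is a definable bijection between cocountable subsets of $D$, taken up to agreement on a cocountable set. The germs form a group under composition. If $g$ is defined over $C$ and $z$ is generic over $C$, then $g(z)$ is defined, and an automorphism over $C$ fixes $z$ if and only if it fixes $g(z)$. So $\cl(Cz)=\cl(Cg(z))$. In particular $g$ preserves genericity of tuples over any set containing $C$. Below, ``generic'' without qualification means generic over all the data at hand.

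For a germ $g$ and arbitrary $p,p'\in D$, write
\[
g:p\mapsto p'\quad\text{if}\quad (p,z_1,z_2)\sim(p',g(z_1),g(z_2))\ \text{ for generic }(z_1,z_2).
\]
Since $\sim$ is an equivalence relation satisfying (R5), we have the following rules.
\begin{equation}\label{rules}
\begin{gathered}
\text{If } g:p\mapsto p' \text{ and } h:p'\mapsto p'',\text{ then } hg:p\mapsto p''\text{ and } g^{-1}:p'\mapsto p.\\
\text{We have } 1:p\mapsto p' \text{ if and only if } p=p'.
\end{gathered}
\end{equation}
Let $G$ be the set of germs $g$ such that $g:p\mapsto g(p)$ for generic $p$. By (\ref{rules}), it is a group.

\begin{lemma}\label{pairs}
For all $u,v\in D^{(2)}$ there is a unique $g_{uv}\in G$ with $g_{uv}:u_i\mapsto v_i$ for $i=1,2$. If $(u,v,p)\in D^{(5)}$, then $g_{uv}:p\mapsto p'$ for some $p'\in D$.
\end{lemma}

\begin{proof}
Suppose first that $uv\in D^{(4)}$, and let $g=\{(z,w): uz\sim vw\}$. By (R5) this is an injective function. By (R3) its domain and range contain all elements generic over $uv$, so it is a germ. For a triple $z$ generic over $uv$, (R4) gives $(u,z)\sim(v,g(z))$. Deleting coordinates shows that $g:u_i\mapsto v_i$, and that $g:p\mapsto g(p)$ for every $p$ generic over $uv$. This proves existence in this case, and the last statement. For arbitrary $u,v$, compose two such germs, passing through a pair generic over $uv$.

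For uniqueness it suffices, by (\ref{rules}), to consider $g\in G$ with $g:u_i\mapsto u_i$ for $i=1,2$. For a generic pair $z$ we have $(z,u_i)\sim(g(z),u_i)$, so $(z,u)\sim(g(z),u)$ by (R4). Hence $(u,z_1)\sim(u,g(z_1))$, and $g=1$ by (R5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Each $g\in G$ equals $g_{u,g(u)}$ for generic $u$, and the map $(u,v)\mapsto g_{uv}$ commutes with automorphisms. So $G$ is interpretable, as a quotient of $D^{(2)}\times D^{(2)}$.

Fix $o\in D$, and put $H=\{g\in G\mid g:o\mapsto o\}$ and $Y=G/H$. By (\ref{rules}) and Lemma \ref{pairs}, we can embed $D$ in $Y$ by identifying $p$ with the coset $\{g\in G\mid g:o\mapsto p\}$. Then $g:p\mapsto p'$ just says that $gp=p'$ in $Y$. By Lemma \ref{pairs}, the elements of $D$ generic over $o$ lie in one $H$-orbit, on which $H$ acts regularly.

It remains to show that $Y\setminus D$ is countable. Let $k_io$, for $i<\omega_1$, be distinct points of $Y$. We show that one of them is in $D$. Choose $uv\in D^{(4)}$ generic over $o$ and the parameters of all the $k_i$. Then $g_{uv}k_i=g_{u'v}$, where $u'=k_i^{-1}(u)$ and $(u',v,o)\in D^{(5)}$. By Lemma \ref{pairs}, the points $p_i=g_{uv}k_io$ lie in $D$. They are distinct, so some $p_i$ is generic over $uv$. The same lemma now gives $k_io=g_{vu}p_i\in D$.
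\end{proof}

\section{From the group to a field}

A doubly transitive group with Abelian point stabilizers is known to be the affine group of a field; see \cite{KKP}. We show that $G$ is such a group unless a non-classical group appears. In our situation a counting argument then gives the field, so we do not need the general theorem.

\begin{theorem}\label{field}
Let $G$ and $Y$ be as in Theorem \ref{group}. If $\M$ interprets no non-classical group, then $Y$ is the universe of an interpretable algebraically closed field.
\end{theorem}

\begin{proof}
By Lemma \ref{qm}(ii), all quasiminimal interpretable groups are Abelian. Let $H$ be the stabilizer of $o\in Y$, and $\Omega$ its cocountable regular orbit. Then $H$ is quasiminimal, hence Abelian. An element of $G$ fixing cocountably many points is trivial, since it fixes some point $y$ and also a point in the regular orbit of the stabilizer $G_y$. Fix $p\in\Omega$.

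\smallskip
\emph{Step 1: $\Omega=Y\setminus\{o\}$, so $G$ is sharply $2$-transitive.}
Let $y\notin\Omega$. Its $H$-orbit is countable, so $H\cap G_y$ is uncountable, and $H=G_y$ by Lemma \ref{qm}(i). Therefore $\sigma(go)=gy$ defines a permutation $\sigma$ of $Y$ commuting with $G$. It preserves $\Omega$, the only uncountable $H$-orbit. Choose $h\in H$ with $hp=\sigma p$, and $k\in G$ with $ko=p$. As $H$ is Abelian, $\sigma$ agrees with $h$ on $\Omega$, and hence with $khk^{-1}$ on $k\Omega$. Both sets are cocountable, so $h=khk^{-1}$, which fixes $p$. Thus $ky=\sigma p=p=ko$, and $y=o$.

\smallskip
\emph{Step 2: some $\tau\in G$ has no fixed point.}
Take $h\in H\setminus\{1\}$ and $k\in G\setminus H$, and let $\tau=h^{-1}khk^{-1}$. Suppose $\tau y=y$, that is, $hy=khk^{-1}y$. The only fixed point of $h$ is $o$, and that of $khk^{-1}$ is $ko\ne o$, so $y\ne o,ko$. Hence there is $m\in H$ with $my=k^{-1}y$. Since $m$ commutes with $h$, the element $km$ fixes the two distinct points $y$ and $hy$. So $km=1$, contradicting $k\notin H$.

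\smallskip
\emph{Step 3: the centralizer $T$ of $\tau$ is regular, Abelian and normalized by $H$.}
The coset $\{g: go=p\}$ is quasiminimal. For each $y\ne o,p$ it contains an element whose only fixed point is $y$. So the set $F$ of its elements without fixed points is countable.

For $y\in Y$, let $k_y\in G$ send $(y,\tau y)$ to $(o,p)$. The definable map $y\mapsto k_y\tau k_y^{-1}$ takes values in $F$, so it is constant on a cocountable set. For $y,y'$ in this set, $k_{y'}^{-1}k_y$ belongs to $T$ and sends $y$ to $y'$. Thus $T$ has a cocountable orbit. Also, $T$ acts freely, since an element of $T$ fixing $y$ fixes $\tau y$ too. All $T$-orbits therefore have the same size, and $T$ is regular. Hence $T$ is quasiminimal, and so Abelian.

Any conjugate $T'$ of $T$ is regular and Abelian, so it contains some $\tau'\in F$. The centralizer of $\tau'$ acts freely and contains $T'$, so it equals $T'$. Thus $T$ has only countably many conjugates. Its normalizer in $H$ is then uncountable, and equals $H$ by Lemma \ref{qm}(i).

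\smallskip
Now define operations on $Y$ by
\[
to+t'o=tt'o,\qquad (hp)\cdot y=hy,\qquad o\cdot y=o\qquad(t,t'\in T,\ h\in H).
\]
Then $(Y,+)\cong T$ and $(Y\setminus\{o\},\cdot)\cong H$. The distributive law holds because $h(to)=(hth^{-1})o$. So $Y$ is an interpretable field, and it is algebraically closed by Lemma \ref{qm}(iii).
\end{proof}

\section{Ratio systems in Zariski-like structures}

A Zariski-like structure comes with a countable collection $\mathcal C$ of subsets of the powers of $\M$, called irreducible sets. We write $u\to u'$ if $u_i\mapsto u_i'$ is a well-defined map that preserves membership of tuples in every irreducible set. Such a map is a \emph{specialization}, and its \emph{rank} is $\dim u-\dim u'$. It is an \emph{isomorphism} if it also preserves non-membership. The \emph{strongly regular} specializations form the smallest class that contains the isomorphisms and the specializations of a single element outside $\cl(\emptyset)$, and contains a specialization $uv\to u'v'$ whenever $u\da v$ and it contains $u\to u'$ and $v\to v'$.

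The definition in \cite{HK, Ka} has nine axioms. We need only the following parts of it, which we assume from now on.
\begin{itemize}
\item \emph{Axioms (1)--(3).} Irreducible sets are invariant under $\Aut(\M)$. Every tuple is a point of maximal dimension in some irreducible set. The points of maximal dimension in an irreducible set are conjugate.
\item \emph{Axiom (7), for strongly regular specializations.} Suppose $s\to s'$ is strongly regular of rank at most $1$, $su\to s'u'$ and $sv\to s'v'$. Then there is $v^*\equiv_s v$ with $v^*\da_s u$ and $suv^*\to s'u'v'$.
\item \emph{Axiom (9), for a finite tuple: the dimension theorem.} Suppose $u\to u'$, $u_1\ne u_2$ and $u_1'=u_2'$. Then there is $u^*$ with $u\to u^*\to u'$, $u_1^*=u_2^*$ and $\dim u^*\ge\dim u-1$.
\end{itemize}
In the notation of \cite{Ka}, the last statement is the case of finite $\kappa$ and $S=\{\kappa\}$.

To work \emph{over} a tuple $d$ means to read $u\to u'$ as $du\to du'$, and to add $d$ to the base of $\cl$, $\dim$, $\da$ and $\equiv$. Specializations can be composed and restricted, and either side can be replaced by a conjugate.

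\begin{lemma}\label{spec}
The following hold over any tuple $d$.
\begin{enumerate}[(i)]
\item If $u\to u'$, then $\dim u'\le\dim u$, with equality only if $u\equiv u'$.
\item \emph{(Rigidity)} If $(s,u,v)\to(s',w,w)$, $\dim s=\dim s'$ and $u,v\in\cl(s)$, then $u=v$.
\item \emph{(Amalgamation)} Let $s=(s_0,t)$ and $s'=(s_0',t')$, where $s_0\equiv s_0'$, the possibly empty tuple $t$ is $\cl$-independent over $s_0$, and $\dim s'\ge\dim s-1$. If $su_j\to s'u_j'$ for $1\le j\le k$, then there are $u_j^*\equiv_s u_j$, independent from each other over $s$, with $u_1^*=u_1$ and $su_1^*\dots u_k^*\to s'u_1'\dots u_k'$.
\item The dimension theorem.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take an irreducible set in which $du$ has maximal dimension; it contains $du'$. In (ii) the two sides are conjugate by (i). In (iii) the specialization $ds\to ds'$ is strongly regular, so we can apply Axiom (7) repeatedly. For (iv), Axiom (9) gives $du\to d^*u^*\to du'$. Then $d^*$ is conjugate to $d$ over $\emptyset$ by (i), and we move it to $d$.
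\end{proof}

\subsection{A family of plane curves}

Assume from now on that $\cl$ is not locally modular, so its localization at some $t\notin\cl(\emptyset)$ is not modular. By the usual criterion for modularity \cite[Section 8.1]{Ma}, there are a finite set $A\ni t$ and elements $a_1,b_1$ such that
\begin{equation}\label{nonmod}
b_1\in\cl(A,a_1),\qquad b_1\notin\cl(t,c,a_1)\ \text{ for every element }c\in\cl(A).
\end{equation}
In particular $a_1\notin\cl(A)$, and $t,a_1,b_1$ are independent. It is standard that this yields a two-dimensional family of plane curves. We include a proof, choosing the parameters as in \cite{Ka}. One should think of $P$ and $P'$ as points on the curve $\ell$.

\begin{lemma}\label{family}
There are a tuple $d$ and pairs $P=(a,b)$, $P'$ and $\ell=(\ell^1,\ell^2)$ in $\M^2$ such that the following hold over $d$.
\begin{enumerate}[(i)]
\item $\dim P=\dim\ell=2$ and $\dim(P,\ell)=\dim(a,\ell)=\dim(P,\ell^1)=3$.
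\item $(P',\ell)\equiv(P,\ell)$, $\dim(P,P')=4$ and $(P,P',\ell)\to(P,P,\ell)$.
\item If $(P,m)\equiv(P,\ell)$ and $m\da_P\ell$, then $P\in\cl(\ell,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof all parameters are displayed. Put $P_1=(a_1,b_1)$, and choose a finite $A'\supseteq A$ such that $P_1\da_A A'$ and the type of $P_1$ over $A'$ is stationary. Extend $P_1$ to a sequence $P_i=(a_i,b_i)$, $i\ge1$, of realizations of this type that are independent over $A'$. Any two lists of $k$ distinct $P_i$ are conjugate over $A'$. Since $\dim(P_1,\dots,P_k)\le k+|A'|$, there is a largest $r\ge1$ with $\dim(P_1,\dots,P_r)=2r$. Then
\begin{equation}\label{rpoints}
b_i\in\cl(a_i,(P_j)_{j\in J})\quad\text{whenever } |J|=r \text{ and } i\notin J.
\end{equation}

Suppose $r=1$. Neither $t$ nor $a_3$ lies in $\cl(P_1,P_2)=\cl(P_1,a_2)$, so $P_3$ is conjugate over $P_1P_2$ to a pair $(t,c)$. By (\ref{rpoints}), $b_1\in\cl(a_1,t,c)$ and
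\[
c\in\cl(t,P_1)\cap\cl(t,P_2)\subseteq\cl(A,a_1)\cap\cl(A,a_2)=\cl(A).
\]
This contradicts (\ref{nonmod}). So $r\ge2$, and we put
\[
d=(a_1,a_2,P_3,\dots,P_r),\quad \ell=(b_1,b_2),\quad P=P_{r+1},\quad P'=P_{r+2}.
\]
The elements $b_1,b_2,a_{r+1},a_{r+2}$ are independent over $d$. By (\ref{rpoints}) we have $b\in\cl(d,\ell,a)$, $\ell\in\cl(d,P,\ell^1)$ and $\ell\in\cl(d,P,P')$. This gives all the dimensions in (i) and (ii).

Let $s=(A',d,\ell)$, so that $P'\equiv_s P$. Amalgamating two copies of the identity on $sP$ over the identity on $s$, we get $P^*\equiv_sP$ with $P^*\da_sP$ and $sPP^*\to sPP$. By stationarity $P^*\equiv_{sP}P'$, and (ii) follows.

In (iii) we have $m\in\cl(d,P,m^1)$ and $m^1\notin\cl(d,P,\ell)$. Conjugating over $dP\ell$, we may assume $m^1\notin\cl(s,P,P')$. If $P\notin\cl(d,\ell,m)$, then $\dim(\ell,m/d)\le3$, so $m\in\cl(d,\ell,m^1)$. Both $P$ and $P'$ are then independent from $sm$ over $A'$, so they are conjugate over $sm$. Hence
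\[
m\in\cl(d,P,m^1)\cap\cl(d,P',m^1)=\cl(d,m^1),
\]
contradicting $\dim(m/d)=2$.
\end{proof}

\subsection{Limits of chords}

We now work over $d$. A \emph{flag} is a conjugate of $(P,\ell)$. A \emph{chord} is a triple $(R,Q,m)$ such that $(R,m)$ and $(Q,m)$ are flags and $\dim(R,Q)=4$. In a chord we have $m\in\cl(R,Q)$, because $\dim(m,R,Q)\le2+1+1$.

Choose a finite set $B$ containing $d$ and $P$ over which the type of $\ell$ is stationary and of dimension $1$, and let $X$ be its set of realizations. If $x\in X^{(n)}$, then each $(P,x_j)$ is a flag and $\dim(P,x)=n+2$. Write $\bar b=(b,\dots,b)$.

\begin{definition}
Let $n\ge2$ and $x,y\in X^{(n)}$. A \emph{witness} for $(x,y)$ is a tuple $W=(q,c;R,e;S,f)$, where $q\in\M$, $c\in\M^n$, $R,S\in\M^2$ and $e,f\in(\M^2)^n$, such that
\begin{enumerate}[(i)]
\item $(R,Q_j,e_j)$ and $(S,Q_j,f_j)$ are chords for all $j$, where $Q_j=(q,c_j)$;
\item $W\to(a,\bar b;P,x;P,y)$.
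\end{enumerate}
We write $x\sim y$ if there is a witness for $(x,y)$. The \emph{halves} of $W$ are $(q,c;R,e)$ and $(q,c;S,f)$.
\end{definition}

Clearly $\sim$ is symmetric, is definable over $B$ and satisfies (R1). Any conjugate of a witness is a witness for the same pair. We show that $\sim$ is a ratio system.

\begin{lemma}\label{half}
In a witness for $(x,y)$ we have $(R,e)\equiv(P,x)$, $q\notin\cl(R,e)$ and
\[
\dim(q,c,R)=\dim(q,c,R,e)=n+3,
\]
and likewise for the other half. Moreover, (R2) holds.
\end{lemma}

\begin{proof}
Since $\dim(R,e)\le n+2=\dim(P,x)$, Lemma \ref{spec}(i) gives $(R,e)\equiv(P,x)$. The element $q$ and the first coordinate of $R$ are distinct and both specialize to $a$, so $q\notin\cl(R,e)$ by rigidity. The dimensions follow, as $c\in\cl(q,e)$ and $e\in\cl(q,c,R)$.

Finally, $\dim W=\dim(q,c,R,S)\le n+5$. The tuple $W$ is not conjugate to its image, because $R\ne Q_1$. So $\dim(P,x,y)\le n+4$, and $\dim(y/Bx)\le\dim(y/Px)\le2$.
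\end{proof}

\begin{lemma}\label{trans}
The relation $\sim$ is transitive.
\end{lemma}

\begin{proof}
Take witnesses $(q,c;R,e;S,f)$ for $(x,y)$ and $(q',c';S',f';U,h)$ for $(y,z)$. By Lemma \ref{half}, $(S,f,q)\equiv(S',f',q')$, so we may assume that these tuples are equal. Amalgamate the two witnesses over $(S,f,q)\to(P,y,a)$, keeping the notation. Now $c_j$ and $c_j'$ both lie in $\cl(q,f_j)$ and specialize to $b$, while $\dim(q,f_j)=3=\dim(a,y_j)$. By rigidity $c=c'$. So $(q,c;R,e;U,h)$ is a witness for $(x,z)$.
\end{proof}

The next lemma contains our only use of the dimension theorem.

\begin{lemma}\label{exist}
The relation $\sim$ is reflexive and satisfies (R3).
\end{lemma}

\begin{proof}
Let $x\in X^{(n)}$ and write $P'=(q,b')$. By Lemma \ref{family}(ii), $(P,P',\ell)$ is a chord and $(P,q,b',\ell)\to(P,a,b,x_j)$ for each $j$. Amalgamating these $n$ specializations over $(P,q)\to(P,a)$, we get chords $(P,(q,c_j),e_j)$ with
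\[
(q,c;P,e)\to(a,\bar b;P,x).
\]
So $(q,c;P,e;P,e)$ is a witness for $(x,x)$. Next amalgamate two copies of the identity on $(q,c;P,e)$ over the identity on $(q,c)$. This gives a witness
\[
W=(q,c;P,e;S,f)\to(q,c;P,e;P,e)\to(a,\bar b;P,x;P,x)
\]
whose halves are independent over $(q,c)$. By Lemma \ref{half}, $\dim W=n+5$ and $c_1\ne c_2$. The dimension theorem gives $W^*$ with
\[
W\to W^*\to(a,\bar b;P,x;P,x),\qquad c_1^*=c_2^*,\qquad\dim W^*\ge n+4.
\]

Each half of $W$ has dimension $n+3$. As $c_1^*=c_2^*$, the corresponding half of $W^*$ has dimension at most $n+2$. It specializes to $(a,\bar b;P,x)$, which has dimension $n+2$, so it is conjugate to that tuple. In particular, all $n+2$ points of the configuration coincide in $W^*$. After applying an automorphism we therefore have
\[
W^*=(a,\bar b;P,x;P,y),\qquad y\equiv_Px,\qquad\dim(y/Px)\ge2.
\]

We still have to move $y$ into $X^{(n)}$. Amalgamate the identity on $(B,x)$ with $(P,x,y)\to(P,x,x)$ over the identity on $(P,x)$. This replaces $y$ by a conjugate over $Px$ such that $y\da_{Px}B$ and $(B,y)\to(B,x)$. Since $\dim(y/B)\le n$, we get $y\equiv_Bx$. Thus $y\in X^{(n)}$, the tuple $W$ is a witness for $(x,y)$, and $\dim(y/Bx)\ge2$.

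Permuting the coordinates of $x$ and $y$, we may assume $(x,y_1,y_2)\in X^{(n+2)}$. All members of $X^{(n+2)}$ are conjugate over $B$, so (R3) follows.
\end{proof}

\begin{lemma}\label{local}
The relation $\sim$ satisfies (R4).
\end{lemma}

\begin{proof}
Suppose $x_1x_2x_j\sim y_1y_2y_j$ for $3\le j\le n$. By (R3), there is $z\sim y$ with $(z_1,z_2)$ generic over $xy$. By (R1) and transitivity we may replace $y$ by $z$. So assume $x_1x_2y_1y_2\in X^{(4)}$.

For each $j\ge3$ take a witness $W_j$ for $(x_1x_2x_j,\,y_1y_2y_j)$, indexed by $1,2,j$. Its specialization restricts to
\[
s=(R,e_1,e_2,q,f_1^1,f_2^1)\ \to\ s'=(P,x_1,x_2,a,y_1^1,y_2^1).
\]
By Lemma \ref{family}(i), $\dim s'=\dim(P,x_1,x_2,y_1,y_2)=6$. Since $q\notin\cl(R)$, we have $s\not\equiv s'$, so $\dim s\ge7$. But $(R,e_1,e_2)\equiv(P,x_1,x_2)$ has dimension $4$. Hence $q,f_1^1,f_2^1$ are independent over it, and the Galois type of $s$ does not depend on $j$. We may thus assume that all the $W_j$ contain the same $s$, and amalgamate them over $s\to s'$.

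Each $W_j$ has its own copies of $c_1,c_2,f_1,f_2$ and $S$, and corresponding copies have the same image. Three applications of rigidity show in turn that they coincide. Here $i=1,2$.
\begin{enumerate}[(1)]
\item The copies of $c_i$ lie in $\cl(q,e_i)$, and $\dim(q,e_i)=3=\dim(a,x_i)$.
\item The copies of $f_i$ lie in $\cl(Q_i,f_i^1)$, and $\dim(Q_i,f_i^1)=3=\dim(P,y_i^1)$.
\item Each copy of $S$ satisfies $(S,f_1,f_2)\equiv(P,y_1,y_2)$. So it lies in $\cl(f_1,f_2)$ by Lemma \ref{family}(iii), and $\dim(f_1,f_2)=\dim(y_1,y_2)$.
\end{enumerate}
The union of the $W_j$ is therefore a witness for $(x,y)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Kangas \cite{Ka}]\label{main}
A Zariski-like structure $\M$ whose pregeometry is not locally modular interprets an algebraically closed field or a non-classical group.
\end{theorem}

\begin{proof}
By Lemmas \ref{half}--\ref{local}, the relation $\sim$ is a ratio system on $X$. Apply Theorems \ref{group} and \ref{field}.
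\end{proof}

The field obtained is quasiminimal, and in particular has cardinality $|\M|$. Axioms (4), (5), (6) and (8) and the infinite case of Axiom (9) have not been used.

\end{document}
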